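\documentclass[a4paper,11pt]{amsbook}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{prop}{Proposition}[chapter]
\newtheorem{fact}[prop]{Fact}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title{Universality theorems for linkages in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets which mechanical linkages can draw in every complete locally symmetric Riemannian manifold of dimension at least $2$. In a simply connected space of rank one, they are the compact semi-algebraic sets, as in Kempe's theorem. In higher rank, they are defined by semi-algebraic conditions imposed separately on $t$, $e^{it}$ and $e^t$. For example, linkages in $\mathrm{SL}_3(\R)/\mathrm{SO}(3)$ draw the curve $y=x^\pi$ but not the curve $y=e^x$, and the only algebraic arcs drawn in $\mathbb H^2\times\R$ are horizontal or vertical. We deduce that the workspaces in a simply connected symmetric space coincide with the compact semi-algebraic sets, in some system of coordinates, if and only if the space is Euclidean or has rank one. In contrast, the differential universality theorem holds in all locally symmetric spaces.
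\end{abstract}

\maketitle

\chapter{Introduction and generalities}

Let $M$ be a complete connected Riemannian manifold with distance $\delta$. A \emph{linkage} $\cL$ in $M$ is a finite connected graph $(V,E)$ whose edges have prescribed lengths, and in which at least one vertex is fixed at a prescribed point of $M$. A \emph{realization} is a map $V\to M$ which respects these data. The realizations form a compact set $\Conf_M(\cL)$, the \emph{configuration space}.

Restricting the realizations to a set $W$ of $n$ vertices gives the \emph{partial configuration space} $\Conf^W_M(\cL)\subseteq M^n$. For $n=1$ it is called a \emph{workspace}: it is the figure drawn by a pencil attached to one joint. Our aim is to find all the partial configuration spaces when $M$ is locally symmetric.

\section{Some historical background}

\noindent{\it The Euclidean plane.} Kempe~\cite{kempe} showed in 1876 how to draw algebraic curves with linkages. Kapovich and Millson~\cite{km} repaired and extended his argument, and King~\cite[Theorem 1.1]{king-semi} gave the result the following form.

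\begin{thm}\label{kempe-eucl}
The partial configuration spaces of linkages in $\mathbb E^2$ are exactly the compact semi-algebraic subsets of $(\mathbb E^2)^n$.
\end{thm}

Kapovich and Millson also proved the \emph{differential universality theorem}, which goes back to Thurston: for every closed manifold $N$, some planar linkage has a configuration space made of finitely many copies of $N$.

\medskip\noindent{\it Other ambient spaces.} King~\cite{king-n} treated $\mathbb E^d$, and Mn\"ev's theorem~\cite{mnev} yields universality for linkages in $\R P^2$. Kourganoff~\cite{kourganoff} proved the analogue of Theorem~\ref{kempe-eucl} in the hyperbolic plane and in the spheres $\mathbb S^d$, together with a non-compact version in the Minkowski plane. He asked whether the algebraic and differential theorems extend to general ambient spaces. Since a general manifold has no algebraic subsets, he proposed the characterization of workspaces as the general form of Kempe's problem.

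To our knowledge, this problem has only been solved in spaces of constant curvature, and the answer has always been the class of semi-algebraic sets.

\section{Results}

Throughout the paper, $X$ is a simply connected Riemannian symmetric space of dimension $d\geq 2$. It decomposes as
\[ X=X_0\times X_+\times X_-, \]
where $X_0$ is Euclidean, $X_+$ is of compact type and $X_-$ is of non-compact type. Some factors may be points. The three factors are naturally semi-algebraic subsets of real vector spaces (see Section~\ref{sectSplit}). For $t\in\R^m$, we write $e^t$ and $e^{it}$ for the coordinatewise exponentials.

\begin{definition}\label{defSplit}
Let $E_0,E_+,E_-$ be finite-dimensional real vector spaces. A set $A\subseteq E_0\times E_+\times E_-$ is \emph{split} if there are $m\geq0$ and compact semi-algebraic sets $A_0\subseteq E_0\times\R^m$, $A_+\subseteq E_+\times\C^m$, $A_-\subseteq E_-\times\R^m$ such that $(x_0,x_+,x_-)\in A$ if and only if
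\[ \exists\, t\in[-1,1]^m \qquad (x_0,t)\in A_0,\qquad (x_+,e^{it})\in A_+,\qquad (x_-,e^t)\in A_-. \]
The three conditions, and the variables $x_0,x_+,x_-$, are said to have \emph{type} $0$, $+$ and $-$.

Type $0$ is \emph{available} in $X$ if $X$ has rank at least $2$. Type $\pm$ is available if $X_\pm$ is not a point. A subset of $X^n=X_0^n\times X_+^n\times X_-^n$ is \emph{$X$-split} if it has a description as above in which the conditions of unavailable type are omitted.
\end{definition}

\noindent{\it Linkages in symmetric spaces.} Our main result is the following.

\begin{thm}\label{main}
The partial configuration spaces of linkages in $X$ are exactly the $X$-split subsets of $X^n$.
\end{thm}

If $X$ is Euclidean or has rank one, a single type is available, and the $X$-split sets are the compact semi-algebraic sets. Thus Theorem~\ref{kempe-eucl} holds in all the real, complex, quaternionic and octonionic hyperbolic spaces, and in their compact duals.

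If $X$ is of compact or of non-compact type, with any rank, every compact semi-algebraic set is still a partial configuration space. This applies for instance to the complex Grassmannians, to the groups $\mathrm{SU}(n)$ and to the spaces $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$.

The general locally symmetric case reduces to Theorem~\ref{main}.

\begin{thm}\label{quotient}
Let $M$ be a complete connected locally symmetric manifold with universal cover $X$. The partial configuration spaces of linkages in $M$ are exactly the images in $M^n$ of the $X$-split subsets of $X^n$.
\end{thm}

This includes all complete flat or hyperbolic manifolds, and the manifolds modelled on $\mathbb S^3$, $\mathbb S^2\times\R$ or $\mathbb H^2\times\R$.

\medskip\noindent{\it Sets which no linkage can draw.} In Definition~\ref{defSplit}, no polynomial may involve two different types. The next theorem shows that auxiliary variables never remove this restriction.

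\begin{thm}\label{zariski}
The Zariski closure of a split set is a finite union of products $Z_0\times Z_+\times Z_-$ of real algebraic sets $Z_j\subseteq E_j$.
\end{thm}

Call \emph{algebraic arc} a semi-algebraic set which is the image of an analytic embedding of $[0,1]$.

\begin{corollary}\label{examples}
\begin{enumerate}
\item An algebraic arc in $X$ is a workspace if and only if its projections to two of the three factors $X_0,X_+,X_-$ are constant. In $\mathbb H^2\times\R$ and $\mathbb S^2\times\R$, this means that it is horizontal or vertical.
\item In $\mathrm{SL}_3(\R)/\mathrm{SO}(3)$, consider the hyperbolic plane $\mathrm{SL}_2(\R)/\mathrm{SO}(2)$ with its half-plane coordinates $(x,y)$. Every compact arc of the curves $y=x^\pi$ and $y=x^{\log x}$ is a workspace. No arc of the curve $y=e^x$ is a workspace.
\end{enumerate}
\end{corollary}

Thus both inclusions in Theorem~\ref{kempe-eucl} can fail. One might hope to restore them by changing the algebraic structure of $X$. This is impossible.

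\begin{thm}\label{converse}
The following are equivalent.
\begin{enumerate}
\item $X$ is Euclidean or has rank one.
\item For some topological embedding $X\subseteq\R^N$, the workspaces are exactly the compact semi-algebraic sets contained in $X$.
\end{enumerate}
In every other $X$, there is a workspace homeomorphic to a closed disc whose boundary circle is not a workspace.
\end{thm}

\noindent{\it Differential universality.} At the level of manifolds, these obstructions disappear.

\begin{thm}\label{univ}
Let $M$ be a complete connected locally symmetric manifold of dimension at least $2$. For every closed smooth manifold $N$, there is a linkage in $M$ whose configuration space is diffeomorphic to the disjoint union of a finite, non-zero number of copies of $N$.
\end{thm}

\noindent{\it Some questions.}
\begin{enumerate}
\item What are the workspaces in homogeneous spaces which are not symmetric, such as Nil and Sol? Our constructions rely on geodesic symmetries.
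\item Is it decidable whether a linkage with rational data has a realization in $\mathbb H^2\times\R$? By Theorem~\ref{main}, this is a question about exponential equations with separated variables.
\end{enumerate}

\section{Ingredients of the proofs}

\noindent{\it Symmetries.} The classical elementary linkages use the large isotropy groups of the space forms. Here we start from one linkage, the \emph{symmetrizer}, which computes the geodesic symmetry $s_m(x)$ from $m$ and $x$. With it, a linkage can impose any equation between products of symmetries. A commutation relation then cuts out a maximal flat, and the three reflections theorem of Hjelmslev and Bachmann~\cite{bachmann} expresses alignment in a curved totally geodesic surface.

\medskip\noindent{\it Three kinds of arithmetic.} As in~\cite{mnev} and~\cite{km}, von Staudt's constructions turn alignment into addition and multiplication. They act on a projective coordinate, which is $t$ in a flat plane, $\tan t$ in a sphere and $\tanh t$ in a hyperbolic plane. Hence a linkage can compute with $t$, with $e^{it}$ or with $e^t$. In higher rank, it can also carry the parameter $t$ from any geodesic to any other. This is the origin of split sets.

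\medskip\noindent{\it Transcendence.} Theorem~\ref{zariski} comes from Ax's functional version of Schanuel's conjecture~\cite{ax}. The use of this theorem to prove non-definability results is due to Bianconi~\cite{bianconi}. Our situation differs from his in that the excluded sets are algebraic.

\medskip\noindent{\it Regularity.} We do not keep track of the auxiliary vertices of the elementary linkages. Theorem~\ref{univ} is deduced afterwards, by slicing a configuration space at a generic point and using two copies of the resulting linkage.

\section{Semi-algebraic and split sets}\label{sectSplit}

Let $G=G_0\times G_+\times G_-$, where $G_0$ is the group of translations of $X_0$ and $G_\pm$ is the identity component of the isometry group of $X_\pm$. We embed $X_\pm$ as an orbit in a finite-dimensional representation of $G_\pm$. For $X_+$ this is possible by~\cite{mostow}. For $X_-$, send each point to its Cartan involution, an endomorphism of the Lie algebra of $G_-$.

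Since $G_\pm$ is semisimple, its image in any representation is the identity component of a real algebraic group. So the orbits are semi-algebraic. Applying this remark to the direct sum of two representations, we see that the semi-algebraic structure of $X_\pm$ does not depend on the embedding. In particular, all the isometries of $X_\pm$ are semi-algebraic. We refer to~\cite{bcr} for semi-algebraic sets.

\begin{fact}\label{factSplit}
Replacing $[-1,1]^m$ by any cube $[-T,T]^m$, $T>0$, in Definition~\ref{defSplit} does not change the class of split sets. This class is stable under finite products, intersections and unions, and under forgetting variables. The same holds if only some of the three types are allowed.
\end{fact}

\begin{proof}
Substitute $t=Nt'$ with $N$ a large integer. The three conditions become semi-algebraic in $t'$, $e^{it'}$ and $e^{t'}$ respectively. A bound $|t'_j|\leq c$ with $c\leq1$ can be included in any one of them. This proves the first claim.

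For products and intersections, use disjoint lists of variables $t$. For a union of two sets, add a variable $t_0\in\{0,1\}$: each of the three conditions can read $t_0$ and select one of the two sets. Each variable $x_j$ occurs in only one condition, so it can be forgotten by the Tarski--Seidenberg theorem.
\end{proof}

\chapter{Linkages in symmetric spaces}

This chapter contains the proof of Theorem~\ref{main}.

\section{Generalities on symmetric spaces}

We use the standard theory of~\cite{helgason}. Fix $o\in X$, with stabilizer $K$ in $G$, and let $\fg=\mathfrak k\oplus\fp$ be the Cartan decomposition, so that $\fp=T_oX$. For $v\in\fp$, write $\Exp v=\exp(v)\,o$ and $\gamma_v(t)=\Exp(tv)$. The symmetry at $x$ is denoted by $s_x$. We have
\begin{equation}\label{transvection}
s_{\Exp v}\,s_o=\exp(2v),
\end{equation}
and every element of $G$ is a product of symmetries.

Let $\fa=\fa_0\oplus\fa_+\oplus\fa_-$ be a maximal abelian subspace of $\fp$. Its dimension is the rank of $X$, and $\fp=\Ad(K)\fa$.

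A \emph{geodesic plane} is a $2$-dimensional subspace $P\subseteq\fp$ such that $\Exp P$ is a totally geodesic surface. This surface has constant curvature $\kappa$. Near $o$, it has a \emph{projective chart}, in which geodesics are straight lines. For a unit vector $v\in P$, the chart sends $\gamma_v(t)$ to $tv$, $\tan(\sqrt\kappa\,t)v$ or $\tanh(\sqrt{-\kappa}\,t)v$, according to the sign of $\kappa$.

Each restricted root of $X_-$ gives a homomorphism $\mathfrak{sl}_2(\R)\to\fg_-$, compatible with the Cartan involutions, which sends $\mathrm{diag}(1,-1)$ to a vector $H\in\fa_-$ called its \emph{coroot} \cite[Proposition 6.52]{knapp}. By duality, each restricted root of $X_+$ gives a homomorphism $\mathfrak{su}(2)\to\fg_+$ which sends $\mathrm{diag}(i,-i)$ to a coroot $H\in\fa_+$. The geometry and the representation theory of these two Lie algebras give the following.

\begin{fact}\label{coroots}
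The coroots span $\fa_+\oplus\fa_-$. Let $H$ be a coroot of $X_+$ (resp.\ of $X_-$).
\begin{enumerate}
\item $H$ lies in a geodesic plane, in whose projective chart $\gamma_H(t)$ has coordinate $\tan2t$ (resp.\ $\tanh2t$).
\item In every finite-dimensional representation, the entries of $\exp(tH)$ are Laurent polynomials in $e^{it}$ (resp.\ in $e^t$). The same is true for the $K$-conjugates of $H$.
\end{enumerate}
\end{fact}

In a simply connected compact symmetric space, the cut locus is the first conjugate locus (Crittenden~\cite{crittenden}; see also~\cite{sakai}). Geodesics in $X_0$ and $X_-$ are always minimizing. Hence:

\begin{fact}\label{cut}
The set $\mathcal D=\{a\in\fa \mid \delta(o,\Exp a)=|a|\}$ is a closed convex polyhedron: it is defined by the inequalities $|\alpha(a)|\leq\pi$, for $\alpha$ a restricted root of $X_+$. Every pair of points of $X$ belongs to $G\cdot(o,\Exp a)$ for some $a\in\mathcal D$.
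\end{fact}

Finally, fix $\rho>0$ such that the injectivity radius of $X$ exceeds $10\rho$ and each function $\delta(p,\cdot)^2$ is strictly convex on the ball $B(p,10\rho)$. All balls are closed.

\section{Elementary linkages for geometric operations}

While building linkages, it is convenient to allow graphs which are disconnected or have no fixed vertex.

\begin{definition}
A subset of $X^n$ is \emph{drawable} if it is a partial configuration space of such a graph, with all edge lengths in $(0,\rho]$.
\end{definition}

\subsection{The rod and the cable}

A \emph{rod} is a triangle $xuy$ with lengths $\delta(x,u)=a$, $\delta(u,y)=b$ and $\delta(x,y)=a+b\leq\rho$. In every realization its three vertices lie on a geodesic, and any two of them determine the third.

Two points are equal if and only if they are both the midpoint of one rod. So equality is drawable, and we may use it to connect disjoint graphs. It follows that \emph{every set defined from drawable sets and fixed points by conjunctions and existential quantifiers is drawable}. We use this constantly.

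The next linkage is King's telescoping edge~\cite{king-semi}.

\begin{fact}\label{cable}
For $0\leq a<b\leq\rho$, the relation $a\leq\delta(x,y)\leq b$ is drawable. For every $R>0$, the relation $\delta(x,y)\leq R$ is drawable.
\end{fact}

\begin{proof}
Join a vertex $z$ to $x$ and $y$ by edges of lengths $c=(a+b)/2$ and $c'=(b-a)/2$. The triangle inequality gives $a\leq\delta(x,y)\leq b$. Conversely, suppose that $r=\delta(x,y)\in[a,b]$. On the sphere of centre $x$ and radius $c$, the distance to $y$ takes the values $|r-c|\leq c'$ and $r+c\geq c'$. This sphere is connected because $d\geq2$, so the value $c'$ is taken too.

For the second relation, put several copies of this linkage end to end, with $a=0$. We call the result a \emph{cable}.
\end{proof}

A non-empty bounded drawable set is a partial configuration space of a linkage in the sense of the introduction. Indeed, attach every vertex of $W$ by a long cable to a vertex fixed at $o$, and delete the other connected components of the graph. The empty set is trivially a partial configuration space.

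\subsection{The symmetrizer}

\begin{prop}\label{symmetrizer}
For every $R>0$, the set $\{(m,x,s_mx) \mid \delta(m,x)\leq R\}$ is drawable.
\end{prop}

\begin{proof}
Say that an interval $J$ is \emph{good} if there is a drawable set of triples $(m,x,x')$, all satisfying $x'=s_mx$, which contains $(m,x,s_mx)$ whenever $\delta(m,x)\in J$. By Fact~\ref{cable}, it is enough to prove that every $[0,R]$ is good. We use that
\begin{equation}\label{almostflat}
\varepsilon^{-1}\delta(\exp_p\varepsilon v,\exp_p\varepsilon w)\longrightarrow|v-w| \qquad (\varepsilon\to0),
\end{equation}
uniformly for $p\in X$ and for bounded $v,w\in T_pX$.

\smallskip{\bf A first version.} Let $e_0,\dots,e_d$ be unit vectors of $\R^d$ which form a regular simplex. Let $e$ be a unit vector parallel to none of them, and put $r_i=|e+e_i|$. Choose $c$ with $\sqrt2<c<|e_i-e_j|$ for $i\neq j$, and note that $|e_i-e_j|<2$. For a small $\varepsilon>0$, impose the following drawable conditions on vertices $m,x,x',u_i,u_i'$:
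\begin{gather*}
\delta(m,u_i)=\delta(m,u_i')=\varepsilon r_i,\qquad \delta(u_i,u_i')=2\varepsilon r_i,\\
\delta(x,u_i)=\delta(x',u_i')=\varepsilon,\qquad c\varepsilon\leq\delta(u_i,u_j)\leq2\varepsilon\quad(i\neq j).
\end{gather*}

Consider a realization. The first line says that $u_i'=s_mu_i$, so the point $y=s_mx'$ is at distance $\varepsilon$ from every $u_i$. Write $u_i=\exp_x(\varepsilon f_i)$ with $|f_i|=1$. By~\eqref{almostflat}, the $f_i$ have pairwise negative scalar products if $\varepsilon$ is small. Such vectors are linearly independent whenever they lie in an open half-space. As there are $d+1$ of them, they lie in no open half-space.

Suppose that $y\neq x$, and let $w$ be the initial vector of the segment from $x$ to $y$. For some $i$ we have $\langle w,f_i\rangle\leq0$. Along the segment, $\delta(u_i,\cdot)^2$ is strictly convex and has a non-negative initial derivative. Hence $\delta(u_i,y)>\varepsilon$, a contradiction. Thus $x'=s_mx$.

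Conversely, suppose that $\delta(m,x)=\lambda\varepsilon$. Identify $T_mX$ isometrically with $\R^d$ so that $x=\exp_m(\lambda\varepsilon e)$. The spheres $|w|=r_i$ and $|w-e|=1$ meet transversally at $e+e_i$. So there is a path in the first sphere, as close to $e+e_i$ as we wish, along which $|w-e|-1$ changes sign. By~\eqref{almostflat}, the function $\delta(x,\exp_m\varepsilon w)-\varepsilon$ also changes sign along this path, provided that $\varepsilon$ and $|\lambda-1|$ are small. A zero of this function gives a point $u_i$, and the inequalities on $\delta(u_i,u_j)$ hold by~\eqref{almostflat}. Taking $u_i'=s_mu_i$ and $x'=s_mx$, we obtain a realization.

All these choices are uniform in $m$ and $x$. Therefore some interval $[a,a+2h]$, with $a,h>0$ and $a+2h\leq\rho$, is good.

\smallskip{\bf Enlarging the domain.} Suppose that a linkage forces $u'=s_mu$ and $v'=s_mv$. Add two congruent rods $xuv$ and $x'u'v'$. Since $u$ and $v$ determine $x$, this forces $x'=s_mx$.

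If $\delta(m,x)\leq h$, take $u$ and $v$ on the geodesic from $m$ through $x$, at distances $a$ and $a+h$ beyond $x$. Their distances to $m$ lie in $[a,a+2h]$. So $[0,h]$ is good.

Now assume that $[0,R]$ is good, with $R\geq h$, and that $\delta(m,x)\leq R+h/2$. Take $u$ and $v$ at distances $h/2$ and $h$ from $x$ on a minimizing geodesic from $x$ to $m$, extended if necessary. Both lie in $B(m,R)$. So $[0,R+h/2]$ is good, and the result follows by induction.
\end{proof}

Consequently, the relation $y=s_{m_1}\cdots s_{m_k}x$ is drawable when all the variables are restricted to a ball. In particular, so is the relation $y=gx$ for each constant $g\in G$.

\subsection{The flat linkage}

Say that a linear subspace $P\subseteq\fp$ is \emph{drawable} if $\{\Exp v \mid v\in P,\ |v|\leq\eta\}$ is drawable for all small $\eta>0$. By Fact~\ref{cable}, it is enough to check this for one $\eta\leq\rho$.

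\begin{prop}\label{flat}
The space $\fa$ and every plane contained in $\fa$ are drawable.
\end{prop}

\begin{proof}
Choose $b\in\fa$ whose centralizer in $\fp$ is $\fa$, and so small that the eigenvalues of $\operatorname{ad}b$ have modulus less than $2\pi$. Let $\tau=\exp b$. The fixed vectors of $\Ad\tau$ in $\fp$ are then exactly those of $\fa$.

Let $x=\Exp v$ with $v\in\fp$ small. By~\eqref{transvection},
\[ s_x\tau s_x=\exp(2v)\,\tau^{-1}\exp(-2v). \]
Thus $s_x\tau s_x=\tau^{-1}$ if and only if $\exp(2\Ad(\tau)v)=\exp(2v)$. As $v$ is small, this means that $v\in\fa$. Two isometries are equal as soon as they agree at $o$ and at the points $\Exp v_1,\dots,\Exp v_d$, where $(v_j)$ is a basis of $\fp$ made of small vectors. So the equation $s_x\tau s_x=\tau^{-1}$ is drawable, which proves the first claim.

Near $0$, the map $\Exp:\fa\to X$ preserves distances. A small circle of centre $0$ in a plane $P\subseteq\fa$ is an intersection of finitely many small spheres of $\fa$, so its image is drawable. When $a$ and $a'$ run over this circle, the points $s_{\Exp a}s_{\Exp a'}\,o=\Exp(2a-2a')$ fill the image of a disc of $P$.
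\end{proof}

\subsection{The alignment linkage}

\begin{prop}\label{alignment}
Let $P$ be a drawable geodesic plane, and let $D_1$ be a small enough disc of centre $o$ in $\Exp P$. The set of triples of points of $D_1$ which are aligned in the projective chart is drawable.
\end{prop}

\begin{proof}
{\bf First case: $\kappa=0$.} By Theorem~\ref{kempe-eucl}, the set of aligned triples in the unit disc of $\mathbb E^2$ is a partial configuration space of a planar linkage. Rescale this linkage so that all its realizations lie in a small drawable disc of $\Exp P$, and confine all its vertices to that disc. Distances in the disc are Euclidean, so we get the aligned triples of a smaller disc.

\smallskip{\bf Second case: $\kappa\neq0$.} Let $\Sigma$ be the simply connected surface of curvature $\kappa$. Its totally geodesic immersion onto $\Exp P$ commutes with symmetries and is injective near the base point. Fix distinct points $b_1,b_2\in D_1$, and impose on $x,y,z\in D_1$ the drawable conditions
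\[ s_xs_ys_z\,b_j=s_zs_ys_x\,b_j\qquad(j=1,2). \]
For $D_1$ small, they can be tested in $\Sigma$. An orientation-preserving isometry of $\Sigma$ is determined by the images of $b_1$ and $b_2$. So the conditions say that $(s_xs_ys_z)^2$ is the identity of $\Sigma$.

Represent the points of $\Sigma$ by matrices of trace zero in $\mathrm{SU}(2)$ or $\mathrm{SL}_2(\R)$. Then $s_x$ is conjugation by $x$, and geodesics are sections by linear planes. The matrix $xyz$ is close to $x^3=-x$, so it is not scalar. By the Cayley--Hamilton theorem, its square is scalar if and only if $\tr(xyz)=0$. On matrices of trace zero, $\tr(xyz)$ is a non-zero alternating trilinear form. It therefore vanishes exactly when $x,y,z$ are aligned.
\end{proof}

\section{Elementary linkages for algebraic operations}

\subsection{The adder and the multiplier}

Keep the notation of Proposition~\ref{alignment}. Choose a triangle $T\subseteq D_1$ with $o$ in its interior. Choose homogeneous coordinates in which $T=\{[x:y:z]\mid x,y,z\geq0\}$, and write $(x,y)$ for $[x:y:1]$. A number $a\geq0$ is represented by the point $(a,0)$.

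Two alignment linkages construct the intersection of two distinct lines, each given by two distinct points, provided that all five points lie in $T$. The points at infinity $[1:0:0]$, $[0:1:0]$ and $[1:1:0]$ belong to $T$, and we put fixed vertices there. Thus we may use the horizontal line, the vertical line and the line of slope $1$ through any point $(a,b)$ with $a,b\geq0$.

Vertical and horizontal lines, together with the diagonal $x=y$, convert the pair $(a,0),(b,0)$ into the point $(a,b)$, and conversely. Moreover:
\begin{enumerate}
\item the line of slope $1$ through $(a,0)$ meets the horizontal line through $(b,b)$ at $(a+b,b)$;
\item the line through $(0,0)$ and $(1,a)$ meets the vertical line through $(b,0)$ at $(b,ab)$.
\end{enumerate}
We obtain linkages which compute $a+b$ and $ab$ for all $a,b\geq0$. A number can also be confined to an interval $[0,C]$, since the corresponding segment is the intersection of a line of $D_1$ with a ball.

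\subsection{The polynomial linkage}

\begin{prop}\label{polynomial}
Let $P$ be a drawable geodesic plane. There is a disc $D$ of centre $o$ in $\Exp P$ such that, for every $k$, all the compact subsets of $D^k$ which are semi-algebraic in the projective chart are drawable.
\end{prop}

\begin{proof}
Take $D$ in the interior of $T$, and let $A\subseteq D^k$ be compact and semi-algebraic. We describe a point of $D^k$ by its $2k$ positive coordinates $\xi$. By the finiteness theorem \cite[Theorem 2.7.2]{bcr}, we may write $A=\bigcup_i\bigcap_j\{f_{ij}\geq0\}$ with finitely many polynomials $f_{ij}$. For $C$ large, $\xi\in D^k$ belongs to $A$ if and only if there are numbers $z_{ij}\in[0,C]$ such that
\[ \prod_i\sum_j\bigl(f_{ij}(\xi)-z_{ij}\bigr)^2=0. \]
Rewrite this equation as an equality between two polynomials with non-negative coefficients. Adders and multipliers compute both sides, with fixed vertices for the coefficients.
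\end{proof}

\subsection{The synchronizer}

Two non-zero vectors $v,w\in\fp$ are \emph{synchronized} if $\{(\gamma_v(t),\gamma_w(t)) \mid |t|\leq\eta\}$ is drawable for all small $\eta>0$. This relation is symmetric and transitive.

\begin{prop}\label{synchro}
\begin{enumerate}
\item Every non-zero $v\in\fa$ is synchronized with its $K$-conjugates.
\item If $X$ has rank at least $2$, any two non-zero vectors of $\fp$ are synchronized.
\item Every geodesic plane is drawable.
\end{enumerate}
\end{prop}

\begin{proof}
In rank at least $2$, any two non-zero vectors of $\fa$ lie in a flat plane of $\fa$. They are synchronized by Propositions~\ref{flat} and~\ref{polynomial}. Hence every line of $\fa$ is drawable. In rank one, this last statement is Proposition~\ref{flat}.

For $k\in K$, we have $\gamma_{\Ad(k)v}(t)=k\,\gamma_v(t)$, and the action of $k$ is drawable. This proves (1). Since $\fp=\Ad(K)\fa$, we also get (2), and every line of $\fp$ is drawable.

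Let $v,w$ be a basis of a geodesic plane $P$. For small $r$ and $t$, the points $s_{\gamma_v(r)}s_o\gamma_w(t)$ fill a small neighbourhood of $o$ in $\Exp P$. This neighbourhood is drawable. Its intersection with a smaller ball gives (3).
\end{proof}

From now on, we fix a non-zero vector $v_0\in\fa$, which we take to be a coroot if $X$ has rank one. A small real number $t$ is represented by the point $\gamma_{v_0}(t)$. In this way, it makes sense to say that a subset of $[-\eta,\eta]^m$ is drawable.

\begin{prop}\label{threetypes}
There is $\eta>0$ such that, for every $m$ and every closed semi-algebraic set $B$, each of the sets
\[ \{t\in[-\eta,\eta]^m\mid t\in B\},\quad\{t\in[-\eta,\eta]^m\mid e^{it}\in B\},\quad\{t\in[-\eta,\eta]^m\mid e^t\in B\} \]
is drawable, provided that its type is available.
\end{prop}

\begin{proof}
For type $0$, apply Proposition~\ref{polynomial} to a plane of $\fa$ containing $v_0$.

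For type $\pm$, choose a coroot $H$ of $X_\pm$, with $H=v_0$ in rank one. Synchronizers transfer the numbers from $\gamma_{v_0}$ to $\gamma_H$. Apply Proposition~\ref{polynomial} to the geodesic plane of Fact~\ref{coroots}. It draws all the closed conditions which are semi-algebraic in the numbers $\tan2t_j$, or $\tanh2t_j$. On a small interval, $\tan2t$ and $e^{it}$ are semi-algebraic functions of each other, and so are $\tanh2t$ and $e^t$.
\end{proof}

\subsection{The positioning linkage}

The numbers live in a small neighbourhood of $o$. The last elementary linkage uses them to steer a vertex anywhere in a large ball.

\begin{prop}\label{position}
For every small $\eta>0$ and every $R>0$, there are an integer $N$ and a map
\[ \Phi=(\Phi_0,\Phi_+,\Phi_-):[-\eta,\eta]^N\to X \]
whose graph is drawable and whose image contains $B(o,R)$, such that $\Phi_0(r)$ is linear in $r$, while $\Phi_+(r)$ and $\Phi_-(r)$ are Laurent polynomials in $e^{ir}$ and $e^r$ respectively.
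\end{prop}

\begin{proof}
Choose a basis $v_1,\dots,v_d$ of $\fp$ in which each vector belongs to $\fa_0$ or is $K$-conjugate to a coroot. In rank one, use only conjugates of $v_0$. All the $v_j$ are synchronized with $v_0$. Consider the set
\[ \Omega=\{\exp(2r_1v_1)\cdots\exp(2r_dv_d)\mid r\in[-\eta,\eta]^d\}\subseteq G. \]
By the inverse function theorem, $\Omega\,o$ contains a ball $B(o,h)$ with $h>0$.

We claim that $\Omega^ko\supseteq B(o,kh)$. Indeed, if $x\in B(o,kh)$, choose $g\in\Omega$ with $\delta(go,x)\leq(k-1)h$, and apply induction to $g^{-1}x$.

Take $k\geq R/h$ and $N=kd$, and let $\Phi$ be the resulting parametrization of $\Omega^ko$. Its graph is drawable by~\eqref{transvection} and Proposition~\ref{symmetrizer}. The three factors of $G$ commute, so Fact~\ref{coroots} gives the form of $\Phi_0$, $\Phi_+$ and $\Phi_-$.
\end{proof}

\section{End of the proof of Theorem~\ref{main}}

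Let $A\subseteq X^n$ be $X$-split. Choose $\eta$ small enough for Propositions~\ref{threetypes} and~\ref{position}. By Fact~\ref{factSplit}, we may assume that the variable $t$ in the description of $A$ runs over $[-\eta,\eta]^m$. Choose $R$ with $A\subseteq B(o,R)^n$, and take the corresponding map $\Phi$. Then $A$ is the set of all points $(\Phi(r^1),\dots,\Phi(r^n))$ for which there exists $t$ with
\begin{align*}
(\Phi_0(r^1),\dots,\Phi_0(r^n),t)&\in A_0,\\
(\Phi_+(r^1),\dots,\Phi_+(r^n),e^{it})&\in A_+,\\
(\Phi_-(r^1),\dots,\Phi_-(r^n),e^{t})&\in A_-.
\end{align*}
Only the lines of available type are present. They are closed semi-algebraic conditions on $(r,t)$, on $(e^{ir},e^{it})$ and on $(e^r,e^t)$ respectively. So they are drawable by Proposition~\ref{threetypes}. Hence $A$ is drawable, and it is a partial configuration space because it is bounded.

The converse rests on the following statement.

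\begin{prop}\label{distance}
Let $B=B_0\times B_+\times B_-\subseteq X$ be a product of compact semi-algebraic sets, and let $J$ be a closed interval. Then $\{(x,y)\in B^2\mid\delta(x,y)\in J\}$ is $X$-split.
\end{prop}

\begin{proof}
By Fact~\ref{cut}, we have $\delta(x,y)\in J$ if and only if there is $a=a_0+a_++a_-\in\fa$ such that
\[ a\in\mathcal D,\qquad|a|\in J,\qquad a_0=y_0-x_0,\qquad(x_\pm,y_\pm)\in G_\pm\cdot(o_\pm,\Exp a_\pm). \]
Here $|a|$ is at most the diameter of $B$. Let $t$ be the list of coordinates of $a_++a_-$ in a basis made of coroots.

After eliminating $a_0$, the first three conditions are closed and semi-algebraic in $(x_0,y_0,t)$. The conditions on $(x_+,y_+)$ and $(x_-,y_-)$ are closed, because $G_\pm$ acts properly. By Fact~\ref{coroots}, they are semi-algebraic in $(x_+,y_+,e^{it})$ and in $(x_-,y_-,e^t)$ respectively.

This proves the result in rank at least $2$. In rank one, $t$ is a single number, and the condition of type $0$ confines it to a finite union of compact intervals. After the substitution $t=Nt'$ of Fact~\ref{factSplit}, this condition can be included in the one of available type.
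\end{proof}

Given a linkage in $X$, choose $B$ containing all the positions of its vertices. The configuration space is cut out in $B^V$ by finitely many distance conditions and fixed points. By Proposition~\ref{distance} and Fact~\ref{factSplit}, it is $X$-split, and so are its projections. This ends the proof of Theorem~\ref{main}.

\chapter{Linkages in locally symmetric spaces}

In this chapter, $\Gamma$ is a group of isometries acting freely and properly discontinuously on $X$, and $\varpi:X\to M=\Gamma\backslash X$ is the covering map. The manifold $M$ and its metric are real-analytic.

\section{Passing to the quotient}

A linkage in $M$ has \emph{short edges} if, in every realization, each edge has an endpoint at which the injectivity radius exceeds the length of the edge. The configuration space is then a compact real-analytic subset of $M^V$.

If we simply project a linkage from $X$ to $M$, its cycles may wind around $M$ and create new realizations. To prevent this, we add a net which represents a null-homotopy.

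\begin{prop}\label{descent}
If $A\subseteq X^n$ is non-empty, compact and drawable, then its image in $M^n$ is a partial configuration space of a linkage with short edges.
\end{prop}

\begin{proof}
Let $\cL$ be a linkage for $A$, with edges of length at most $\rho$ and a vertex fixed at $o$. Adding paths of fixed vertices, we may assume that the fixed vertices span a connected subgraph. Regard $\cL$ as a metric graph, and extend each realization geodesically along the edges.

There is $C\geq2$ such that each realization is joined to the constant map $o$ by a $C$-Lipschitz homotopy $\cL\times[0,1]\to X$. Indeed, each realization has some Lipschitz null-homotopy, because $X$ is simply connected. Nearby realizations are joined to it by short geodesic homotopies, and $\Conf_X(\cL)$ is compact. All these homotopies take values in $B(o,C)$.

Choose $\varepsilon\in(0,\rho)$ such that the injectivity radius of $M$ exceeds $10\varepsilon$ on $B(\varpi(o),C)$. We build a linkage in $M$ in three steps.
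\begin{enumerate}
\item Subdivide each edge of $\cL$ into equal edges of length at most $\varepsilon/C$, and call the resulting graph $\cL'$. Turn any two consecutive pieces of an edge into a rod. Fix the fixed vertices of $\cL$, and all the new vertices on edges between them, at the images of their positions in $X$.
\item Choose an integer $N\geq C/\varepsilon$. For each vertex $v$ of $\cL'$, add vertices $v^1,\dots,v^N$, put $v^0=v$, and fix $v^N$ at $\varpi(o)$. Join $v^j$ to $v^{j+1}$ by two edges of length $\varepsilon/2$ put end to end. Do the same for $v^j$ and $w^j$, whenever $vw$ is an edge of $\cL'$.
\item Join each $v^j$ to a vertex fixed at $\varpi(o)$ by a cable of total length $C$, made of edges of length at most $\varepsilon$.
\end{enumerate}
By (3), every edge has an endpoint in $B(\varpi(o),C)$ in every realization. So the edges are short.

A realization of $\cL$, together with its homotopy at the times $j/N$, satisfies all these constraints in $X$. Its projection is a realization in $M$.

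Conversely, take a realization in $M$, and join neighbouring points of the net (2) by minimizing geodesics. Each quadrilateral $v^jw^jw^{j+1}v^{j+1}$ has perimeter at most $4\varepsilon$, so it is null-homotopic. Hence the map $\cL'\to M$ is null-homotopic and lifts to $X$. Choose the lift which sends the vertex fixed at $\varpi(o)$ to $o$. Since the fixed subgraph is connected and its edges are short, every fixed vertex is lifted to its original position. Because of the rods, each edge of $\cL$ is lifted to a geodesic of the prescribed length. This geodesic is minimizing, as its length is at most $\rho$. The lift is therefore a realization of $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient}]
We saw that $X$-split sets are drawable, so their images are partial configuration spaces by Proposition~\ref{descent}.

Conversely, let $\cL$ be a linkage in $M$. Choose $B\subseteq X$ as in Proposition~\ref{distance}, such that $\varpi(B)$ contains all the positions of the vertices. For a length $l$, only finitely many $g\in\Gamma$ satisfy $\delta(B,gB)\leq l$. For $x,y\in B$, the distance from $\varpi(x)$ to $\varpi(y)$ equals $l$ if and only if $\delta(x,gy)\geq l$ for all these $g$, with equality for one of them.

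Each $g$ preserves the decomposition $X_0\times X_+\times X_-$ and is semi-algebraic on each factor. So this relation is $X$-split, by Proposition~\ref{distance} (applied to a larger $B$) and Fact~\ref{factSplit}. Choose a lift in $B$ of each fixed vertex. We conclude that $\Conf_M(\cL)$ is the image of an $X$-split subset of $B^V$, and the same follows for its projections.
\end{proof}

\section{The cage linkage}

To control a whole configuration space, we need to confine a vertex without adding degrees of freedom.

\begin{prop}\label{cage}
Let $U$ be a neighbourhood of a point $p\in M$. There is a linkage with a vertex $v$ whose workspace is contained in $U$, such that the map $\phi\mapsto\phi(v)$ is a trivial analytic covering over a neighbourhood of $p$, with a finite, non-zero number of sheets.
\end{prop}

\begin{proof}
Take two points $q^+,q^-$ at the same small distance $b$ from $p$, on opposite sides along a geodesic. The balls $B(q^\pm,b)$ meet only at $p$. Hence $B(q^+,b+2\eta)\cap B(q^-,b+2\eta)\subseteq U$ for some $\eta\in(0,b/2)$.

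Let $q_1$ be one of the points $q^\pm$. Choose $w_0$ with $\delta(w_0,q_1)<\eta$, outside the geodesic through $p$ and $q_1$. Then choose $q_2,\dots,q_{d-1}$ near $w_0$, so that the directions from $w_0$ to $q_1,\dots,q_{d-1},p$ are linearly independent. The map
\[ \Psi(w)=\bigl(\delta(w,q_1),\dots,\delta(w,q_{d-1}),\delta(w,p)\bigr) \]
is analytic on the interior of $B(q_1,\eta)$, away from the $q_j$, and is a local diffeomorphism at $w_0$. By Sard's theorem, it takes a regular value $(l_1,\dots,l_d)$ near $\Psi(w_0)$. We have $l_j>0$ for all $j$, $l_1<\eta$ and $l_d<b+\eta$.

Join a new vertex $w$ to vertices fixed at $q_1,\dots,q_{d-1}$, and to $v$, by edges of lengths $l_1,\dots,l_d$. This forces $\delta(v,q_1)<b+2\eta$. When $v=p$, the set of positions of $w$ is non-empty, compact and discrete. By the implicit function theorem and compactness, these positions continue analytically for $v$ near $p$, and no others appear. Carry out this construction for both $q^+$ and $q^-$.
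\end{proof}

\section{End of the proof of Theorem~\ref{univ}}

By the Nash--Tognoli theorem \cite[Chapter 14]{bcr}, $N$ is diffeomorphic to a non-singular compact algebraic set $Z\subseteq\R^k$. Write $Z=\{F=0\}$ for a single polynomial $F$. Let $\mathcal P$ be the space of polynomials on $\R^k$ of degree at most $\deg F$, with their coefficients as coordinates.

Represent small real numbers by the points of a short geodesic arc in $M$, using the projective coordinate of a geodesic plane. Let $Q$ be a small closed cube of centre $0$ in $\R^k\times\mathcal P$. By Propositions~\ref{polynomial} and~\ref{descent}, the set
\[ \{(x,f,f(x))\mid(x,f)\in Q\} \]
is a partial configuration space of a linkage $\cL$ with short edges. Call \emph{inputs} the vertices which represent $x$ and $f$, and \emph{output} the one which represents $f(x)$. Reading the inputs gives an analytic surjection $p:\Conf_M(\cL)\to Q$.

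\smallskip{\bf Step 1: a regular realization.} We use the standard properties of subanalytic sets~\cite{dm}. Stratify $\Conf_M(\cL)$ by finitely many connected subanalytic analytic manifolds, so that a stratum which meets the closure of another one has smaller dimension. For each stratum $S$, the set $\overline{p(S)}\setminus p(S)$ has measure zero. Choose $q=(x^0,f^0)$ in the interior of $Q$, outside all these sets, which is a regular value of every $p|_S$.

Let $S$ be a stratum of maximal dimension among those which meet $p^{-1}(q)$, and let $\phi\in S\cap p^{-1}(q)$. If $\phi$ were in the closure of another stratum $S'$, we would have $q\in p(S')$ and $\dim S'>\dim S$, which is impossible. So $\Conf_M(\cL)$ coincides with $S$ near $\phi$, and $p$ is a submersion there.

\smallskip{\bf Step 2: removing the extra degrees of freedom.} Consider the functions $\psi\mapsto\delta(\psi(v),b)$, where $v\in V$ and $b\neq\phi(v)$ is close to $\phi(v)$. Their differentials at $\phi$ span the cotangent space of $M^V$. Choose $\dim S-\dim Q$ of them which, together with $p$, form a chart of $S$ at $\phi$. For each one, add an edge of length $\delta(\phi(v),b)$ between $v$ and a new vertex fixed at $b$.

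There are now neighbourhoods $U_v$ of the points $\phi(v)$ such that the realizations lying in $\prod U_v$ form the image of an analytic section of $p$ near $q$. Confine each moving vertex $v$ to $U_v$ by a cage centred at $\phi(v)$. The resulting linkage $\cL_1$ has two properties:
\begin{enumerate}
\item in every realization, the output is $f(x)$;
\item over some neighbourhood $O$ of $q$, the map $\Conf_M(\cL_1)\to Q$ is a trivial analytic covering with a finite, non-zero number of sheets.
\end{enumerate}

\smallskip{\bf Step 3: two copies.} Put $F_\mu(x)=F((x-x^0)/\mu)$, so that $F_\mu\in\mathcal P$ has zero set $x^0+\mu Z$. Choose $\mu>0$ small, and then $\lambda>0$ small, so that $(x,f^0)$ and $(x,f^0+\lambda F_\mu)$ belong to $O$ for all $x\in x^0+\mu Z$.

Take two copies of $\cL_1$. Identify their inputs $x$, identify their outputs, and merge any doubled edges. Fix the inputs $f$ at $f^0$ in the first copy and at $f^0+\lambda F_\mu$ in the second. By (1), the equality of the outputs means that $F_\mu(x)=0$. By (2), the configuration space is then analytically isomorphic to the product of $Z$ and a non-empty finite set. This proves Theorem~\ref{univ}.

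\chapter{Sets which no linkage can draw}

\section{Ax's inequality}

We use the following form of \cite[Theorem 3]{ax}.

\begin{thm}[Ax]
Let $f_1,\dots,f_k$ be complex-valued analytic functions on a connected real-analytic manifold. Assume that they are linearly independent over $\mathbb Q$ modulo constants. Then the field $\C(f_1,\dots,f_k,e^{f_1},\dots,e^{f_k})$ has transcendence degree over $\C$ at least $k+r$, where $r$ is the generic rank of $(df_1,\dots,df_k)$.
\end{thm}

Consider the space with coordinates $(x_0,t,x_+,w,x_-,u)$, where $t,u\in\R^m$ and $w\in\C^m$. Let $\mathcal E$ be the submanifold defined by $w=e^{it}$ and $u=e^t$. Zariski closures are taken over $\R$. The Zariski closure of a connected analytic submanifold is irreducible, and its dimension is the transcendence degree of the field generated by the coordinate functions.

\begin{fact}\label{axfact}
Let $Y\subseteq\mathcal E$ be a connected analytic submanifold on which $t_1,\dots,t_\ell$ are linearly independent over $\mathbb Q$ modulo constants. Then the Zariski closure of $Y$ has dimension at least $\dim Y+2\ell$.
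\end{fact}

\begin{proof}
The functions $t_1,\dots,t_\ell,it_1,\dots,it_\ell$ are independent over $\mathbb Q$ modulo constants. By Ax's theorem, they generate with their exponentials a field of transcendence degree at least $2\ell+r$, where $r$ is the generic rank of $(dt_1,\dots,dt_\ell)$ on $Y$. Near a generic point, $\dim Y-r$ further coordinate functions form a chart on the level sets of $(t_1,\dots,t_\ell)$. They are algebraically independent over this field.
\end{proof}

\section{Proof of Theorem~\ref{zariski}}

Let $A$ be split, and include the bound $t\in[-1,1]^m$ in $A_0$. Then $A$ is the projection of
\[ S=\mathcal E\cap(A_0\times A_+\times A_-). \]
This set is compact and semi-analytic, so it is a finite union of connected analytic submanifolds. Let $Y$ be one of them, and let $Z$ be its Zariski closure. Let $V_0$, $V_+$ and $V_-$ be the Zariski closures of the projections of $Y$ to the spaces with coordinates $(x_0,t)$, $(x_+,w)$ and $(x_-,u)$. The product $V=V_0\times V_+\times V_-$ is irreducible and contains $Z$.

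We will prove that \emph{$S\cap V$ is Zariski dense in $V$}. This is enough. Indeed, the Zariski closure of $A$ then contains the Zariski closure of the projection of $V$. The latter is a product $Z_0\times Z_+\times Z_-$ which contains the projection of $Y$. Taking the union over the finitely many $Y$ gives the theorem.

\smallskip{\bf Step 1: the equations of $\mathcal E$ in $V$.} Renumber the variables so that $t_1,\dots,t_\ell$ is a maximal subfamily of $t$ which is independent on $Y$ over $\mathbb Q$ modulo constants. For $j>\ell$, we have on $Y$ a relation
\[ q\,t_j=\sum_{k\leq\ell}q_kt_k+c, \]
with integers $q\neq0$ and $q_k$. It holds on $V_0$. Its exponentials $w_j^q=e^{ic}\prod w_k^{q_k}$ and $u_j^q=e^c\prod u_k^{q_k}$ hold on $V_+$ and $V_-$, after clearing denominators. Moreover, every coordinate of $w$ has modulus $1$ on $V_+$.

Near a point $y\in Y$, choose the branches of $\arg w_j$ which equal $t_j$ at $y$. On $V$, the functions $\arg w_j-t_j$ and $\log u_j-t_j$ with $j>\ell$ are then linear combinations of those with $j\leq\ell$. So, near $y$, the set $\mathcal E\cap V$ is the zero set of
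\[ \Theta=(\arg w_j-t_j,\ \log u_j-t_j)_{j\leq\ell}:V\to\R^{2\ell}. \]
The differential $d\Theta$ has rational coefficients and does not depend on the branches.

\smallskip{\bf Step 2: a generic point.} Choose $y\in Y$ so that:
\begin{enumerate}
\item $y$ is a non-singular point of $Z$, at which the restriction of $d\Theta$ to $Z$ has its maximal rank $r$;
\item for each type $j$, the projection of $y$ is a non-singular point of $V_j$, and lies in the interior of $A_j\cap V_j$ relative to $V_j$.
\end{enumerate}
To see that this is possible, recall that the boundary of a semi-algebraic subset of $V_j$ has dimension less than $\dim V_j$ \cite[Proposition 2.8.13]{bcr}. Since $Z$ projects onto a Zariski dense subset of $V_j$, the points of $Y$ which violate (1) or (2) lie in a proper algebraic subset of $Z$. This subset does not contain $Y$.

By (2), $V$ is a manifold near $y$, and $S\cap V=\mathcal E\cap V$ near $y$.

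\smallskip{\bf Step 3: two applications of Ax's inequality.} By the constant rank theorem, the zero set of $\Theta$ in $Z$ is, near $y$, a connected analytic manifold of dimension $\dim Z-r$. It is contained in $\mathcal E$ and contains an open subset of $Y$, so $t_1,\dots,t_\ell$ are still independent on it. Fact~\ref{axfact} gives
\[ \dim Z\geq(\dim Z-r)+2\ell. \]
Thus $r=2\ell$, and $\Theta$ is a submersion at $y$ on $Z$, hence also on $V$.

The zero set of $\Theta$ in $V$ is therefore, near $y$, a connected analytic manifold of dimension $\dim V-2\ell$. It is contained in $S$ and contains an open subset of $Y$. By Fact~\ref{axfact} again, its Zariski closure has dimension at least $\dim V$. Since $V$ is irreducible, this closure is $V$. The proof is complete.

\section{Proofs of Corollary~\ref{examples} and Theorem~\ref{converse}}

We will use the following special case of Theorem~\ref{zariski}.

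\begin{fact}\label{diagonal}
Let $x$ and $z$ be real variables of different types, and let $J$ be a compact interval of positive length. The set $\{(x,z)\mid x=z\in J\}$ is not split.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{examples}]
(1) The Zariski closure of an algebraic arc is an irreducible curve. If the arc is a workspace, this curve is a product $Z_0\times Z_+\times Z_-$ by Theorems~\ref{main} and~\ref{zariski}. So two of the factors are points. Conversely, an algebraic arc which moves in a single factor is $X$-split.

(2) The available types are $0$ and $-$, and $x,y$ are semi-algebraic coordinates of type $-$. Write $x=e^{t_1}$ and $y=e^{t_2}$. The first two curves have equations $t_2=\pi t_1$ and $t_2=t_1^2$, which are of type $0$. Their compact arcs are therefore workspaces.

Suppose that the arc $\{(x,e^x)\mid x\in J\}$ is a workspace, hence split. Let $z$ be a variable of type $0$. The relation ``$z\in J$ and $y=e^z$'' is split. Take the conjunction of the two relations and forget $y$. We obtain the relation $x=z\in J$, which contradicts Fact~\ref{diagonal}.
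\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Theorem~\ref{main} shows that (1) implies (2). Assume that $X$ is not Euclidean and has rank at least $2$. It is enough to construct the disc of the last assertion. Indeed, by the triangulation theorem, if a semi-algebraic set is homeomorphic to a closed disc, then its boundary circle is semi-algebraic. So the existence of this disc contradicts (2).

Choose independent vectors $a,a'\in\fa$, each of which is a coroot or belongs to $\fa_0$. On a small square of centre $0$, the map $\psi(x,y)=\Exp(xa+ya')$ is injective. Regard $x$ and $y$ as variables of type $0$. By Fact~\ref{coroots}, the graph of $\psi$ is split, and uses only available types.

Define a function $f$ near $0$ by $\sinh f(s)=\sinh^2s$ if $X_-$ is not a point, and by $\sin f(s)=\sin^2s$ otherwise. We treat the first case. In the second, replace $e^s$ by $e^{is}$ and type $-$ by type $+$.

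The graph of $f$ over a small interval $[-\eta,\eta]$ is split, with both variables of type $0$. The derivative $f'(s)$ is a semi-algebraic function of $e^s$. Since $f$ is even and $f(s)=s^2+O(s^4)$, we may assume that $f''>0$ on $[-\eta,\eta]$ and that $f'(\eta)>\eta$. For $|x|\leq\eta$, put
\[ h(x)=\max_{|s|\leq\eta}\bigl(xs-f(s)\bigr)\geq0. \]
The maximum is attained only at the point $s$ where $f'(s)=x$. The set
\[ \Delta=\{(x,y)\mid |x|\leq\eta,\ -\eta\leq y\leq h(x)\} \]
is homeomorphic to a closed disc. The inequality $y\leq h(x)$ says that $y\leq xs-f(s)$ for some $s\in[-\eta,\eta]$. So $\psi(\Delta)$ is $X$-split, and it is a workspace by Theorem~\ref{main}.

Suppose that $\psi(\partial\Delta)$ is a workspace. Then $\partial\Delta$ is split, and so is its intersection with $\{|x|\leq\eta/2,\ y\geq0\}$, which is a piece of the graph of $h$. Adding the condition $y=xs-f(s)$ and forgetting $y$, we find that
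\[ \{(x,s)\mid |x|\leq\eta/2,\ |s|\leq\eta,\ x=f'(s)\} \]
is split, with $x$ and $s$ of type $0$. Let $z$ be a variable of type $-$. The relation $z=f'(s)$ is split, because it is semi-algebraic in $z$ and $e^s$. Take the conjunction and forget $s$. We obtain the relation $x=z\in[-\eta/2,\eta/2]$, which contradicts Fact~\ref{diagonal}.
\end{proof}

\end{document}
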